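\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\eps{\varepsilon}
\newcommand\bL{\bm{\Lambda}}
\newcommand\bphi{\bm{\varphi}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\on[1]{{\mathbf 1}_{\{#1\}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\emp}{emp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

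\title[Gaussian Fluctuations of the Nodal Count]{Gaussian Fluctuations of the Nodal Count for Orthogonally Invariant Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the nodal count for eigenvectors of orthogonally invariant $n\times n$ random matrices. Given the spectrum, the count attached to a normalized eigenvalue $\lambda$ has variance asymptotic to $\big(\frac18-\frac{\pi-1}{\pi^3}+\frac{\pi-3}{\pi^3}\lambda^2\big)n^2$, and the counts of distinct eigenvectors are asymptotically independent Gaussians. This sharpens the bound $\tilde O(n^{5/2})$ of Alon, Mikulincer and Urschel, and proves their central limit conjecture for the Gaussian Orthogonal Ensemble. The normalized eigenvalues may be as large as $n^{1/2-\eps}$, and the exponent $1/2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
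This paper concerns the fluctuations of the nodal count of a large random real symmetric matrix. If $A$ is an $n\times n$ symmetric matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$ and orthonormal eigenvectors $\bphi^{(1)},\dots,\bphi^{(n)}$, its $k$-th \emph{nodal count} is
\[
\phi(A,k):=\big|\{i<j\ :\ A_{ij}\bphi^{(k)}_i\bphi^{(k)}_j>0\}\big|.
\]
For matrices whose law is invariant under orthogonal conjugation, we find the asymptotic covariance of these counts and bound their joint cumulants of every order. A central limit theorem follows. For the Gaussian Orthogonal Ensemble (GOE), this theorem was conjectured in \cite{AMU}.

The count $\phi(A,k)$ is a discrete version of the volume of the zero set of a Laplace eigenfunction. In that setting, the fluctuations are known to be much more delicate than the mean. For random eigenfunctions on the torus, Krishnapur, Kurlberg and Wigman \cite{KKW} computed the asymptotic variance of the nodal length, and Marinucci, Peccati, Rossi and Wigman \cite{MPRW} then showed that its limit laws are not Gaussian.

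On graphs, the subject begins with Fiedler's theorem \cite{Fiedler} that $\phi(A,k)=k-1$ for a generic matrix supported on a tree. For a general connected graph, Berkolaiko \cite{Berkolaiko} showed that the \emph{nodal surplus} $\phi(A,k)-(k-1)$ lies between $0$ and the first Betti number. Alon and Goresky proved that, after a random signing of the edges, the surplus is binomial for complete graphs with a dominant diagonal \cite{AG1} and for graphs with disjoint cycles \cite{AG2}. They conjectured that its distribution over $k$ is asymptotically Gaussian in general. In a related direction, Huang and Rudelson \cite{HR} used correlations of signs to show that the nodal domains of Erd\H{o}s--R\'enyi graphs are balanced.

Our starting point is the work of Alon, Mikulincer and Urschel \cite{AMU} on invariant ensembles. Since $\phi(A,k)$ is unchanged by $A\mapsto c_1A+c_2\mathrm I$ with $c_1>0$, we may normalize the spectrum.

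\begin{definition}\label{def:ensemble}
A spectrum $\bL=(\lambda_1,\dots,\lambda_n)$ is \emph{normalized} if $\sum_k\lambda_k=0$ and $\sum_k\lambda_k^2=n$. We write $A\sim\mathrm{OE}_n(\bL)$ if $A=\Phi\diag(\bL)\Phi^T$, where $\Phi$ is Haar distributed on $\mathcal O(n)$ and independent of $\bL$. The eigenvector $\bphi^{(k)}$ is the $k$-th column of $\Phi$.
\end{definition}

\begin{notations}
For a normalized spectrum we put $K:=\|\bL\|_\infty$ and $L_k:=\max(1,|\lambda_k|)$, so that $1\le L_k\le K\le\sqrt n$. We also set
\[
M(\lambda):=\frac12\binom n2+\frac{n^{3/2}}{\sqrt{2\pi^3}}\,\lambda,
\qquad
v(\lambda):=\frac18-\frac{\pi-1}{\pi^3}+\frac{\pi-3}{\pi^3}\,\lambda^2 .
\]
Numerically, $v(\lambda)\approx0.05593+0.00457\lambda^2$. The empirical distribution of the coordinates of $\bm x\in\R^n$ is denoted by $\emp(\bm x)$, and $\tilde O$ hides powers of $\log n$.
\end{notations}

For a fixed normalized spectrum with $K=\tilde O(1)$, the main theorem of \cite{AMU} reads
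\begin{equation}\label{eq:AMU}
\E[\phi(A,k)]=M(\lambda_k)+\tilde O(n^{1/2}),\qquad \Var[\phi(A,k)]=\tilde O(n^{5/2}).
\end{equation}
The histogram of the nodal counts therefore has the shape of the spectrum, which disproves the Gaussian conjecture of \cite{AG1}. On the basis of simulations, the authors of \cite{AMU} predicted that the GOE variance is $\tilde O(n^2)$, asked for an explanation of its observed dependence on $k$, and conjectured that each individual GOE count is asymptotically Gaussian.

Our main result replaces the variance bound in \eqref{eq:AMU} by an asymptotic formula and controls all higher joint cumulants $\kappa$. It also relaxes the assumption on $K$ from polylogarithmic to nearly the trivial bound $\sqrt n$.

\begin{theorem}\label{thm:main}
Fix $0<\eps<\frac12$. Let $\bL$ be a deterministic normalized spectrum with $K\le n^{1/2-\eps}$, and let $A\sim\mathrm{OE}_n(\bL)$. Then, for all $k,l\in[n]$,
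\begin{align}
\E[\phi(A,k)]&=M(\lambda_k)+O\big(L_kK^2n^{1/2}\big),\label{eq:mean}\\
\Cov\big(\phi(A,k),\phi(A,l)\big)&=\on{k=l}\,v(\lambda_k)\,n^2+O\big(L_kL_lK^2n\big),\label{eq:cov}
\end{align}
and for every $p\ge2$ and $k_1,\dots,k_p\in[n]$,
\begin{equation}\label{eq:cum}
\kappa\big(\phi(A,k_1),\dots,\phi(A,k_p)\big)=O\Big(K^{p-2}\,n^{1+p/2}\,\max_tL_{k_t}^2\Big).
\end{equation}
The implied constants depend only on $\eps$ and $p$.
\end{theorem}

In particular, $\Var[\phi(A,k)]=v(\lambda_k)n^2\,(1+O(K^2/n))$. Under the assumptions of \eqref{eq:AMU}, the variance is $v(\lambda_k)n^2+\tilde O(n)$.

The proof in \cite{AMU} evaluates sign correlations by conditioning and Sheppard's arcsine formula. We need correlations among arbitrarily many edges, and take a different route. An Edgeworth expansion shows that, in any fixed joint cumulant, the sign function can be traded for finitely many odd polynomials that do not depend on $n$ (Proposition \ref{prop:transfer}). For polynomials we use the Leonov--Shiryaev formula, and bound each of its terms by a dimension count in a cycle space over $\F_2$. The polynomial step is closest to the work of Speicher and Wendel \cite{SW}, who used the same formula to find the spectrum of an entrywise polynomial of an invariant matrix. Our Proposition \ref{prop:entries} extends the known bound on cumulants of matrix entries \cite{CMSS,SW} to eigenvector coordinates and to unbounded spectra. The linearization in Lemma \ref{lm:linearize} is a form of the Gaussian equivalence principle discussed in \cite{SW}.

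To describe the limit laws, consider the standardized counts
\[
\xi_k:=\frac{\phi(A,k)-\E[\phi(A,k)\mid\bL]}{n\sqrt{v(\lambda_k)}}.
\]
All almost sure statements below hold for any coupling of the matrices of different sizes.

\begin{corollary}[General CLT]\label{cor:clt}
Under the assumptions of Theorem \ref{thm:main}, the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item For fixed $q$ and distinct indices $k_1,\dots,k_q$, which may depend on $n$, the vector $(\xi_{k_1},\dots,\xi_{k_q})$ converges to $N(0,\mathrm I_q)$ in distribution and with all mixed moments.
\item Almost surely, $\emp(\xi_1,\dots,\xi_n)$ converges weakly to $N(0,1)$.
\item For all $\eta,D>0$, $\ \P(\max_k|\xi_k|>n^\eta)=O(n^{-D})$.
\end{enumerate}
\end{corollary}

By (i), even consecutive counts decouple. By (ii), the nodal counts of a single matrix do have a Gaussian histogram once the spectral trend is removed. The corollary is false for $\eps=0$. Indeed, if $\lambda_1=\dots=\lambda_{n-1}<\lambda_n$, then $K=\sqrt{n-1}$ and $\phi(A,n)=\binom n2$ almost surely.

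When the spectrum is random, the fluctuations of $\lambda_k$ contribute a second term to the variance.

\begin{corollary}[Random spectra]\label{cor:random}
Let $A\sim\mathrm{OE}_n(\bL)$, where $\bL$ is random and normalized. Suppose that $\P(K>K_n)=o(n^{-2})$ for a deterministic sequence $K_n=o(n^{1/4})$. Then, uniformly in $k$,
\begin{equation}\label{eq:totalvar}
\Var[\phi(A,k)]=(1+o(1))\Big(n^2\,\E[v(\lambda_k)]+\frac{n^3}{2\pi^3}\Var[\lambda_k]\Big).
\end{equation}
Moreover, the convergence in distribution in Corollary \ref{cor:clt}(i) and the conclusion of Corollary \ref{cor:clt}(ii) hold for the variables $(\phi(A,k)-M(\lambda_k))/(n\sqrt{v(\lambda_k)})$.
\end{corollary}

The second term in \eqref{eq:totalvar} can dominate. If a fair coin chooses between two bounded normalized spectra whose $k$-th eigenvalues differ by a constant, the variance has order $n^3$. The bound $\tilde O(n^{5/2})$, which is stated in \cite{AMU} for random spectra as well, must therefore be read conditionally on $\bL$.

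For the GOE, the eigenvalues are rigid enough to make the second term negligible. Let $\gamma_k\in[-2,2]$ be the $(k/n)$-quantile of the semicircle law, and let $\overline{\phi(A,k)}$ denote $\phi(A,k)$ normalized to have mean $0$ and variance $1$.

\begin{corollary}[GOE fluctuations]\label{cor:goe}
Let $A$ be a $\mathrm{GOE}_n$ matrix. For every $\eta>0$, uniformly in $k\in[n]$,
\[
\Var[\phi(A,k)]=v(\gamma_k)\,n^2+O(n^{5/3+\eta}).
\]
Furthermore,
\[
\max_{k\in[n]}\ \mathrm{dist}\big(\overline{\phi(A,k)},N(0,1)\big)\to0,
\]
where $\mathrm{dist}$ is the Kolmogorov distance or any Wasserstein distance of finite order. Thus the CLT conjecture of \cite{AMU} is true. All three parts of Corollary \ref{cor:clt} hold with $\overline{\phi(A,k)}$ in place of $\xi_k$.
\end{corollary}

This explains the variance profile observed in \cite[Figure 2]{AMU}. For $n=2^9$, the main term gives $\phi(A,k)/\binom n2$ a standard deviation of $0.926\times10^{-3}$ at the center of the spectrum and $1.066\times10^{-3}$ at its edges. The range reported there is $0.925\times10^{-3}$ to $1.075\times10^{-3}$.

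\subsection*{Further questions}
We do not track how the constant in \eqref{eq:cum} depends on $p$, and so we obtain no rate in Kolmogorov distance. For bounded deterministic spectra, \eqref{eq:cum} suggests the rate $n^{-1/2}$. We also do not know whether $K=o(\sqrt n)$ suffices in Corollary \ref{cor:clt}(i). Finally, our arguments rely on invariance throughout, and they leave open the case of Wigner matrices and of general randomly signed graphs.

\section{Preliminaries and Proofs of Corollaries}
\subsection{Conventions}
Except in the proofs of Corollaries \ref{cor:random} and \ref{cor:goe}, the spectrum is deterministic and satisfies the assumptions of Theorem \ref{thm:main}. Our small parameter is
\[
\delta:=K/\sqrt n,\qquad n^{-1/2}\le\delta\le n^{-\eps}.
\]
We always take $n$ large. Implied constants may depend on $\eps$ and on fixed data, such as the order of a cumulant or the choice of a polynomial. They never depend on $n$, on $\bL$, or on the eigenvector indices. We write $\mu_d$ for the standard Gaussian measure on $\R^d$, and also for its density.

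\subsection{Preliminaries on cumulants}
Joint cumulants are the multilinear functionals determined by $\E[U_1\cdots U_r]=\sum_{\cP}\prod_{B\in\cP}\kappa(B)$. Here $\cP$ runs over the partitions of the list $U_1,\dots,U_r$, and $\kappa(B)$ is the joint cumulant of the variables in the block $B$. A joint cumulant vanishes if its arguments split into two nonempty independent families. We use two classical results.

\begin{proposition}[Leonov--Shiryaev \cite{LS}]\label{prop:LS}
Let each of $\Pi_1,\dots,\Pi_p$ be a finite product of random variables with finite moments. Then
\[
\kappa(\Pi_1,\dots,\Pi_p)=\sum_{\cP\ \mathrm{connected}}\ \prod_{B\in\cP}\kappa(B).
\]
The sum is over partitions of the list of all factors, counted with repetition. A partition is \emph{connected} if its incidence multigraph is connected. The vertices of this multigraph are the products and the blocks, and each factor is an edge joining its product to its block.
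\end{proposition}

\begin{proposition}[{Janson \cite[Theorem 1]{Janson88}}]\label{prop:janson}
Suppose that $\E[U_n]\to0$, that $\Var[U_n]\to\sigma^2$, and that for some $p_0$ the $p$-th cumulant of $U_n$ tends to $0$ for every $p\ge p_0$. Then $U_n\to N(0,\sigma^2)$ in distribution and with all moments.
\end{proposition}

\subsection{A Gaussian model for finitely many rows}\label{sec:model}
We work with the rescaled variables
\[
X_{ij}:=\sqrt n\,A_{ij},\qquad x^k_i:=\sqrt n\,\bphi^{(k)}_i .
\]
Recall that $\E[\Phi_{11}^2\Phi_{21}^2]=\frac1{n(n+2)}$ and $\E[\Phi_{11}\Phi_{21}\Phi_{12}\Phi_{22}]=\frac{-1}{(n-1)n(n+2)}$. With the normalization of $\bL$, these give
\begin{equation}\label{eq:second}
\E[X_{12}^2]=\frac{n^2}{(n-1)(n+2)}=1+O(n^{-1}).
\end{equation}

Fix $m$. From now on $X$ denotes the matrix $(X_{ij})_{i,j\le m}$, and $x^k$ the vector $(x^k_i)_{i\le m}$. Let $G$ be an $n\times m$ standard Gaussian matrix with rows $g_1,\dots,g_n\in\R^m$. The polar factor $G(G^TG)^{-1/2}$ is a uniformly distributed orthonormal frame, independent of $G^TG$. We take its columns as the first $m$ rows of $\Phi$. Define
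\[
W:=\frac1{\sqrt n}\sum_{\alpha=1}^n(g_\alpha g_\alpha^T-\mathrm I),\qquad
Y:=\frac1{\sqrt n}\sum_{\alpha=1}^n\lambda_\alpha(g_\alpha g_\alpha^T-\mathrm I),\qquad
R:=\Big(\mathrm I+\frac W{\sqrt n}\Big)^{-1/2}.
\]
Since $\sum_\alpha\lambda_\alpha=0$,
\begin{equation}\label{eq:model}
X=RYR,\qquad x^k=Rg_k,\qquad\text{and $(X,x^1,\dots,x^n)$ is independent of $W$.}
\end{equation}
The entries of $Y$ and $W$ are centered quadratic polynomials in Gaussians, with variance at most $2$. By hypercontractivity \cite[Chapter 5]{Janson97}, each of their moments is $O(1)$.

\subsection{Proofs of corollaries}
\begin{proof}[Proof of Corollary \ref{cor:clt}]
Since $v(\lambda_k)$ is comparable to $L_k^2$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:xi}
\Cov(\xi_k,\xi_l)=\on{k=l}+O(\delta^2),\qquad
\kappa(\xi_{k_1},\dots,\xi_{k_p})=O\big(\delta^{p-2}\max_tL_{k_t}^2\big).
\end{equation}
The last quantity is $O(n\delta^p)$, which tends to $0$ for $p>1/\eps$. Proposition \ref{prop:janson} therefore applies to every fixed linear combination of $\xi_{k_1},\dots,\xi_{k_q}$. Part (i) follows by the Cram\'er--Wold device and polarization. The sequences of spectra and indices were arbitrary, so the convergence is uniform in both. In particular every moment of $\xi_k$ is $O(1)$, and Markov's inequality with a union bound gives (iii).

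For (ii), let $I=\{k:|\lambda_k|\le\log n\}$. This set omits at most $n/\log^2n$ indices, so it is enough to treat the empirical distribution of $(\xi_k)_{k\in I}$. Fix $q,r\ge1$, put $U_k=\xi_k^q-\E[\xi_k^q]$, and consider a tuple $(k_1,\dots,k_{2r})\in I^{2r}$ in which exactly $s$ indices occur only once.

By the moment--cumulant formula and Proposition \ref{prop:LS}, $\E[U_{k_1}\cdots U_{k_{2r}}]$ is a sum of products of cumulants. The sum is over those partitions of the $2rq$ factors $\xi_{k_j}$ in which none of the $2r$ powers is a union of blocks. In such a partition, the blocks that involve two different indices have total size at least $s$. By \eqref{eq:xi}, a block of this kind with $p$ elements has cumulant $\tilde O(\delta^{p/3})$, and every other block has cumulant $\tilde O(1)$. There are $O(n^{r+s/2})$ such tuples, and $n^{-1/2}\le\delta^{1/3}$. Hence
\[
\E\bigg[\Big(\frac1{|I|}\sum_{k\in I}U_k\Big)^{2r}\bigg]=\sum_{s=0}^{2r}\tilde O\big(n^{-(2r-s)/2}\delta^{s/3}\big)=\tilde O(\delta^{2r/3}).
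\]
For large $r$ this is summable in $n$. By the Borel--Cantelli lemma and (i), each empirical moment converges almost surely to the corresponding Gaussian moment. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Put $\Delta_k=\E[\phi(A,k)\mid\bL]-M(\lambda_k)$. On the event $K\le K_n$, Theorem \ref{thm:main} with $\eps=\frac14$ gives, uniformly,
\[
\Var[\phi(A,k)\mid\bL]=(1+o(1))\,n^2v(\lambda_k),\qquad \Delta_k^2=o\big(n^2v(\lambda_k)\big).
\]
On the complement both quantities are $O(n^4)$, so the complement contributes $o(n^2)$ to their expectations. Formula \eqref{eq:totalvar} now follows from
\[
\Var[\phi(A,k)]=\E\big[\Var[\phi(A,k)\mid\bL]\big]+\Var[M(\lambda_k)+\Delta_k]
\]
and the Cauchy--Schwarz inequality.

On the event $K\le K_n$, the variables in the second claim differ from $\xi_k$ by $o(1)$, uniformly in $k$. The estimates in the preceding proof hold conditionally on $\bL$, uniformly on this event, and the probabilities of the complements are summable. The second claim follows.
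\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:goe}]
Scale the GOE so that its off-diagonal entries have variance $1/n$, and fix $0<\eta<\frac16$. The rigidity theorem of Erd\H{o}s, Yau and Yin \cite[Theorem 2.2]{EYY} implies that, with probability $1-O(n^{-D})$ for every $D$, the $k$-th eigenvalue is within $n^{-2/3+\eta}$ of $\gamma_k$ for all $k$. With the same probability, $\Tr A$ and $\Tr A^2-n$ are $O(n^\eta)$, because they are Gaussian polynomials with bounded second moments. On the intersection $\Omega$ of these events, the normalized eigenvalues satisfy $\lambda_k=\gamma_k+O(n^{-2/3+\eta})$, and $K\le3$. By Theorem \ref{thm:main}, on $\Omega$,
\begin{align*}
\E[\phi(A,k)\mid\bL]&=M(\gamma_k)+O(n^{5/6+\eta}),\\
\Var[\phi(A,k)\mid\bL]&=v(\gamma_k)n^2+O(n^{4/3+\eta}).
\end{align*}
Since $0\le\phi(A,k)\le n^2$, the complement of $\Omega$ is negligible in every moment. The law of total variance gives the variance formula, with $2\eta$ in place of $\eta$.

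It follows that $\overline{\phi(A,k)}=(1+o(1))\xi_k+o(1)$ on $\Omega$, uniformly in $k$. The three parts of Corollary \ref{cor:clt} carry over by conditioning on $\bL$, as in the preceding proof. Thus $\overline{\phi(A,k)}\to N(0,1)$ in distribution and with all moments along every sequence $k=k(n)$. This implies uniform convergence in the stated distances.
\end{proof}

\section{Cumulants and Signs on the Orthogonal Group}
This section contains the two tools behind Theorem \ref{thm:main}. The first bounds cumulants of matrix and eigenvector coordinates, and the second passes from polynomials to signs.

Fix $m$ and a set $\cK\subset[n]$ of fixed size. An \emph{entry} is one of the variables $X_{ij}$ with $i\ne j$ in $[m]$, or $x^k_i$ with $i\in[m]$ and $k\in\cK$. We call $k$ the \emph{label} of $x_i^k$. Introduce a new vertex $*_k$ for each $k\in\cK$, and view $X_{ij}$ as the edge $\{i,j\}$ and $x^k_i$ as the edge $\{i,*_k\}$. A list $B$ of entries then becomes a multigraph, whose vertices are the endpoints of its edges. We let $L_B$ be the largest $L_k$ among the labels in $B$, and put $L_B=1$ if $B$ has no labels.

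\begin{proposition}\label{prop:entries}
Let $B$ be a list of $y$ entries of type $X$ and $z$ entries of type $x$, forming a multigraph with $c$ connected components. If some vertex has odd degree, then $\kappa(B)=0$. In all cases,
\begin{equation}\label{eq:entries}
\kappa(B)=O\Big(n^{2-c-z/2}\,\delta^y\,(L_B/K)^{\min(y,2)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The first claim holds because the law of $\Phi$ is unchanged when a row or a column is multiplied by $-1$. For the second, put $r=y+z$ and $\omega(j)=K^j(L_B/K)^{\min(j,2)}$. Since $1\le L_B\le K$,
\[
\omega(j)\ge\max\big(L_B^j,K^{j-2}\big)\ge1,\qquad \omega(j)\,\omega(j')\le\omega(j+j').
\]
In this notation, we must show that $\kappa(B)=O(n^{2-c-r/2}\omega(y))$.

\emph{Step 1: Expansion into walks.}
In \eqref{eq:model}, replace $R$ by the truncated series $\sum_{j<J}\binom{-1/2}{j}n^{-j/2}W^j$. When $\|W\|\le\sqrt n/2$, this changes an entry by $O(n^{-J/2}\|W\|^J(\|Y\|+\|g_k\|))$. The opposite event has probability $O(n^{-D})$ for every $D$. Moreover, entries are bounded by $n$, and their truncated versions have bounded moments. So the change is $O(n^{-J/2})$ in every $L^q$ with $q<\infty$. In particular,
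\begin{equation}\label{eq:bounded}
\text{every moment of an entry is }O(1).
\end{equation}
For $J\ge r+2c$, the effect of the truncation on $\kappa(B)$ is within the required bound.

By multilinearity, we may now replace each entry by one term of its expansion. For $X_{ij}$ such a term has the form $W_{ii_1}\cdots Y_{i_si_{s+1}}\cdots W_{i_tj}$, and for $x_i^k$ it has the form $W_{ii_1}\cdots W_{i_{t-1}i_t}(g_k)_{i_t}$. Each factor $W$ comes with a coefficient $O(n^{-1/2})$. View the \emph{factors} $W_{ij}$ and $Y_{ij}$ as edges $\{i,j\}$, possibly loops, and the factor $(g_k)_i$ as the edge $\{i,*_k\}$. Each term is then a walk between the two endpoints of its entry.

Let $w$ be the total number of factors $W$ in the $r$ walks, so that there are $r+w$ factors in all. By Proposition \ref{prop:LS}, it suffices to bound
\begin{equation}\label{eq:walkterm}
n^{-w/2}\prod_{C\in\cP}\kappa(C)
\end{equation}
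for each connected partition $\cP$ of the factors.

\emph{Step 2: The cumulant of one block.}
Let $C$ be a block with $\kappa(C)\ne0$, and let $y_C$ be its number of factors $Y$. The multigraph $C$ is connected, since different components would involve disjoint sets of columns of $G$. Its degrees are even, since the sign of any row or column of $G$ can be reversed.

By independence of the rows of $G$, the cumulant $\kappa(C)$ is a sum over $\alpha\in[n]$ of cumulants involving $g_\alpha$ alone. If $C$ has no factor $g$, this gives
\[
\kappa(C)=O\Big(n^{-|C|/2}\sum_\alpha|\lambda_\alpha|^{y_C}\Big)=O\big(n^{1-|C|/2}K^{\max(y_C-2,0)}\big).
\]
If $C$ has a factor $(g_k)_i$, only $\alpha=k$ contributes. By Wick's formula, a joint cumulant of linear and centered quadratic Gaussian monomials is a sum over connected pairings. A connected pairing that involves a linear monomial is a path. So $C$ has exactly two factors $g$, and $\kappa(C)=O(n^{-(|C|-2)/2}|\lambda_k|^{y_C})$.

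In both cases $\kappa(C)=O(n^{1-|C|/2}\omega(y_C))$. Hence \eqref{eq:walkterm} is $O(n^{|\cP|-w-r/2}\omega(y))$. It remains to prove that, whenever \eqref{eq:walkterm} is nonzero,
\begin{equation}\label{eq:euler}
|\cP|-w\le2-c.
\end{equation}

\emph{Step 3: A dimension count.}
The incidence multigraph of $\cP$ is connected, and has $r+|\cP|$ vertices and $r+w$ edges. Its cycle space over $\F_2$ therefore has dimension $w-|\cP|+1$. This space consists of the $\F_2$-valued functions on the factors that sum to zero on each walk and on each block.

Let $\Gamma$ be the multigraph formed by all the factors. It is connected, because the walks, the blocks and the incidence multigraph are all connected. Consider the $\F_2$-valued functions $\chi$ on the vertices of $\Gamma$ that are constant on each component of $B$ and vanish outside $B$. They form a space of dimension $c$. Let $d\chi$ assign the value $\chi(i)+\chi(j)$ to a factor with endpoints $i,j$.

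The sum of $d\chi$ along a walk is zero, since the two ends of the walk lie in one component of $B$. The sum of $d\chi$ over a block is zero, since the block has even degrees. Thus $\chi\mapsto d\chi$ is a linear map into the cycle space. As $\Gamma$ is connected, its kernel contains only constant functions. We conclude that $c-1\le w-|\cP|+1$, which is \eqref{eq:euler}.
\end{proof}

To handle discontinuous functions, we need the joint density of the entries to arbitrary polynomial accuracy. Let $Z\in\R^d$ be the vector with coordinates $(X_{ij})_{i<j\le m}$ and $(x_i^k)_{i\le m,\,k\in\cK}$. We apply the classical Fourier proof of the Edgeworth expansion, as in \cite{BR}, to the Gaussian model, and then condition on $W=0$.

\begin{lemma}\label{lm:edgeworth}
For large $n$, the vector $Z$ has a density. For every $N$ there is a polynomial $P$, depending on $n$, $\bL$ and $\cK$ but with degree and coefficients $O(1)$, such that every measurable $\psi:\R^d\to\R$ of polynomial growth satisfies
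\[
\E[\psi(Z)]=\int\psi P\,d\mu_d+O_\psi(n^{-N}).
\]
\end{lemma}

\begin{proof}
Let $Z'$ have coordinates $(Y_{ij})_{i<j}$ and $((g_k)_i)_{i\le m,\,k\in\cK}$. Identify $W$ with the vector of coordinates $(W_{ij})_{i<j}$ and $(W_{ii}/\sqrt2)_i$. Put $V=(Z',W)$, and let $\hat p$ be the characteristic function of $V$.

\emph{Step 1: Decay of $\hat p$.}
Every linear form in $V$ can be written as
\[
\langle u,V\rangle=\Tr(\Theta Y)+\Tr(\Sigma W)+\sum_{k\in\cK}\langle t_k,g_k\rangle,
\]
where $\Theta$ and $\Sigma$ are symmetric and $\Theta$ has zero diagonal. Then $|u|^2=\rho^2+\tau^2$, with $\rho^2=2\|\Theta\|_F^2+2\|\Sigma\|_F^2$ and $\tau^2=\sum_k|t_k|^2$. The quadratic part in $g_\alpha$ has matrix $(\lambda_\alpha\Theta+\Sigma)/\sqrt n$. After diagonalizing these matrices, $\langle u,V\rangle=\sum_j\big(b_j(h_j^2-1)+\tau_jh_j\big)$ with independent standard Gaussians $h_j$. Because $\bL$ is normalized,
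\[
2\sum_jb_j^2=\rho^2,\qquad\max_j|b_j|\le\delta\rho,\qquad\sum_j\tau_j^2=\tau^2 .
\]
Gaussian integration gives
\begin{equation}\label{eq:char}
\hat p(u)=\prod_j\frac{e^{-\mathrm ib_j}}{\sqrt{1-2\mathrm ib_j}}\exp\Big(-\frac{\tau_j^2}{2(1-2\mathrm ib_j)}\Big).
\end{equation}
By concavity of the logarithm, $\sum_j\log(1+4b_j^2)\ge\frac1{2\delta^2}\log(1+4\delta^2\rho^2)$. Also $4\delta^2\le1$ for large $n$. Therefore
\[
|\hat p(u)|\le(1+4\delta^2\rho^2)^{-1/(8\delta^2)}\exp\Big(-\frac{\tau^2}{2(1+\rho^2)}\Big).
\]
Fix $D$. Once $1/(8\delta^2)\ge D$, the first factor is at most $(1+\rho^2/(2D))^{-D}$. The second is $O\big((1+\tau^2/(1+\rho^2))^{-D}\big)$. So, for every $D$ and all large $n$,
\begin{equation}\label{eq:decay}
\hat p(u)=O\big((1+|u|^2)^{-D}\big).
\end{equation}
In particular, $V$ and $W$ have continuous densities $p_V$ and $p_W$.

\emph{Step 2: Expansion of $p_V$.}
For $|u|\le\delta^{-1/4}$, expanding the logarithm of \eqref{eq:char} gives
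\[
\log\hat p(u)=-\frac{|u|^2}2+\sum_{r\ge3}q_r(u),\qquad
q_r(u)=\sum_j\Big(\frac{(2\mathrm ib_j)^r}{2r}-\frac{\tau_j^2}2(2\mathrm ib_j)^{r-2}\Big).
\]
Here $q_r(u)$ is $\mathrm i^r/r!$ times the $r$-th cumulant of $\langle u,V\rangle$, so it is a homogeneous polynomial in $u$. For all $u$ it satisfies $|q_r(u)|\le(2\delta)^{r-2}|u|^r$. On the ball $|u|\le\delta^{-1/4}$, this is at most $(2\delta^{1/4})^{r-2}$. Thus, on that ball,
\[
\hat p(u)=e^{-|u|^2/2}\big(Q(u)+O(\delta^{J/4})\big),\qquad Q:=\sum_{s<J}\frac1{s!}\Big(\sum_{r=3}^{J+2}q_r\Big)^s,
\]
and the coefficients of $Q-1$ are $O(\delta)$. Outside the ball, $|\hat p|$ and $|Q|e^{-|u|^2/2}$ have integrals smaller than any fixed power of $\delta$, the former by \eqref{eq:decay}.

Choose $J\ge4(N+1)/\eps$. Fourier inversion gives a real polynomial $P_0$, with degree and coefficients $O(1)$, such that
\[
\sup|p_V-P_0\,\mu_{\dim V}|=O(n^{-N-1}).
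\]
The same argument with $\Theta=0$ and $t_k=0$ shows that $p_W(0)\to\mu_{\dim W}(0)>0$.

\emph{Step 3: Conditioning on $W=0$.}
By \eqref{eq:model}, $Y=R^{-1}XR^{-1}$ and $g_k=R^{-1}x^k$. So $Z'=\Psi_W(X,(x^k)_{k\in\cK})$, where the linear map $\Psi_w$ is continuous in $w$ near $0$, and $\Psi_0(X,(x^k))=Z$. Let $\psi$ be continuous with compact support. The independence in \eqref{eq:model} gives
\[
\int\psi(z)\,p_V(z,w)\,dz=p_W(w)\,\E\big[\psi\big(\Psi_w(X,(x^k))\big)\big]
\]
for almost every $w$ near $0$. Both sides are continuous in $w$, so the identity holds at $w=0$. Hence $Z$ has the density $p_Z(z)=p_V(z,0)/p_W(0)$. By Step 2, $\sup|p_Z-P\mu_d|=O(n^{-N-1})$ for a polynomial $P$ with degree and coefficients $O(1)$.

Finally, let $\psi$ have polynomial growth. Choose $\eta>0$ so small that $\int_{|z|\le n^\eta}|\psi|\,dz=O(n)$. This ball contributes $O(n^{-N})$ to $\int\psi\,(p_Z-P\mu_d)\,dz$. So does its complement, by \eqref{eq:bounded} and Markov's inequality.
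\end{proof}

We can now pass from polynomials to signs. For a measurable $f:\R\to\R$ of polynomial growth, let
\[
a(f):=\int tf(t)\,d\mu_1(t),\qquad\text{so that}\qquad a(\sgn)=\sqrt{2/\pi}.
\]
A \emph{moment expression} $\mathcal M(f)$ is a fixed polynomial in $a(f)$ and in finitely many expectations of the form $\E\big[\prod_{\alpha=1}^dZ_\alpha^{r_\alpha}f(Z_\alpha)^{s_\alpha}\big]$, with integers $r_\alpha,s_\alpha\ge0$. Its value depends on $n$, $\bL$ and $\cK$ only through the law of $Z$.

\begin{proposition}\label{prop:transfer}
For every moment expression $\mathcal M$ and every $N$, there are odd polynomials $f_1,\dots,f_J$ and real numbers $c_1,\dots,c_J$, independent of $n$, $\bL$ and the elements of $\cK$, such that
\[
\mathcal M(\sgn)=\sum_{j=1}^Jc_j\,\mathcal M(f_j)+O(n^{-N}).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm:edgeworth} to each expectation in $\mathcal M(f)$. These expectations are $O_f(1)$ by \eqref{eq:bounded}, so the total error is $O_f(n^{-N})$. After $P$ is expanded into monomials, every Gaussian integral factors into one-dimensional integrals $\int t^rf(t)^s\,d\mu_1$ with bounded $r$ and $s$. The number $a(f)$ is also an integral of this form.

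Let $\bm m(f)$ be the vector of all products of boundedly many such integrals. The bounds can be chosen in terms of $\mathcal M$, $N$ and $\eps$ alone. Thus $\bm m$ is a fixed map into a finite-dimensional space, and
\begin{equation}\label{eq:functional}
\mathcal M(f)=\ell(\bm m(f))+O_f(n^{-N}),
\end{equation}
where the linear functional $\ell$ depends on $n$, $\bL$ and $\cK$, but not on $f$.

By H\"older's inequality, $\bm m$ is continuous on $L^q(\mu_1)$ for some finite $q$. Polynomials are dense in $L^q(\mu_1)$ \cite[Chapter 2]{Janson97}. Taking odd parts shows that $\sgn$ is a limit of odd polynomials in this space. So $\bm m(\sgn)$ lies in the closure of the span of $\{\bm m(f):f\text{ an odd polynomial}\}$. This span is finite-dimensional, hence closed. We may therefore write $\bm m(\sgn)=\sum_jc_j\bm m(f_j)$ exactly, and the claim follows from \eqref{eq:functional}.
\end{proof}

\section{Fluctuations of the Nodal Count}
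We now prove Theorem \ref{thm:main}. For an edge $e=\{i,j\}$ of the complete graph on $[n]$ and an odd function $f$, define
\[
F_e^k[f]:=f(X_{ij})f(x_i^k)f(x_j^k),\qquad T_e^k[f]:=X_{ij}f(x_i^k)f(x_j^k).
\]
We omit $[f]$ when $f=\sgn$, and write $a=\sqrt{2/\pi}$. By Lemma \ref{lm:edgeworth}, almost surely no entry vanishes, so
\begin{equation}\label{eq:count}
\phi(A,k)=\frac12\binom n2+\frac12\sum_eF_e^k .
\end{equation}

The theorem rests on three lemmas. The first bounds the joint cumulant of any collection of edges.

\begin{lemma}[Cumulants of edges]\label{lm:edges}
Let $p\ge2$, and let $e_1,\dots,e_p$ be edges, not necessarily distinct, that cover exactly $m$ vertices. Then, for all $k_1,\dots,k_p\in[n]$,
\[
\kappa\big(F_{e_1}^{k_1},\dots,F_{e_p}^{k_p}\big)=O\big(n^{p-m}\delta^{p-2}\max_tL_{k_t}^2\big).
\]
\end{lemma}

The second shows that, to leading order, different edges interact only through the linear part of $\sgn(X_{ij})$, and different eigenvectors do not interact.

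\begin{lemma}[Linearization]\label{lm:linearize}
Let $e,e'$ be edges that cover exactly $m\in\{2,3,4\}$ vertices. Then
\begin{align}
\E[F_e^k]&=a\,\E[T_e^k]+O(n^{-1/2}L_k\delta^2),\label{eq:lin1}\\
\Cov(F_e^k,F_{e'}^k)&=a^2\Cov(T_e^k,T_{e'}^k)+O(n^{2-m}L_k^2\delta^2)&&\text{if }e\ne e',\label{eq:lin2}\\
\Cov(F_e^k,F_{e'}^l)&=O(n^{2-m}L_kL_l\delta^2)&&\text{if }k\ne l.\label{eq:lin3}
\end{align}
\end{lemma}

The third evaluates the linearized count, and is a direct computation.

\begin{lemma}[The linearized count]\label{lm:linear}
Let $T^k=\sum_eT_e^k$. Then $\E[T^k]=\frac12a^2\lambda_kn^{3/2}$, and
\[
\Var[T^k]=\frac{n^2}2\Big((1-a^2)^2+(2a^2-3a^4)\lambda_k^2\Big)+O(nL_k^2).
\]
\end{lemma}

\begin{proof}
Write $\bphi=\bphi^{(k)}$, let $\bm s$ be its vector of signs, and let $\nu=\|\bphi\|_1^2$. Since $\Tr A=0$, we have $T^k=\frac{\sqrt n}2\langle\bm s,A\bm s\rangle$. The component of $\bm s$ along $\bphi$ has squared length $\nu$, and the orthogonal component has squared length $n-\nu$. Given $\bphi$, the other eigenvectors form a uniform orthonormal basis of $\bphi^\perp$. Hence
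\[
\langle\bm s,A\bm s\rangle\overset{\mathrm{law}}=\lambda_k\nu+(n-\nu)\zeta,\qquad\zeta:=\sum_{\alpha\ne k}\lambda_\alpha\theta_\alpha^2,
\]
where $\theta$ is uniform on the unit sphere of $\R^{n-1}$ and independent of $\nu$. The second and fourth moments of $\theta$ give
\[
\E[\zeta]=-\frac{\lambda_k}{n-1},\qquad
\Var[\zeta]=\frac2{n^2-1}\Big(n-\lambda_k^2-\frac{\lambda_k^2}{n-1}\Big)=\frac2n+O\Big(\frac{L_k^2}{n^2}\Big).
\]
In particular, the conditional mean of $\langle\bm s,A\bm s\rangle$ given $\nu$ is $\frac n{n-1}\lambda_k(\nu-1)$.

Next write $\bphi=h/\|h\|$, where $h$ is a standard Gaussian vector in $\R^n$. Then $(\nu-1)\|h\|^2=\sum_{i\ne j}|h_ih_j|$, and $\nu$ is independent of $\|h\|$. As $\E|h_i|=a$, we obtain $\E[\nu-1]=(n-1)a^2$ and
\[
\E[(\nu-1)^2]=\frac{n-1}{n+2}\Big(2+4(n-2)a^2+(n-2)(n-3)a^4\Big).
\]
It follows that $\Var[\nu]=(4a^2-6a^4)n+O(1)$ and $\E[(n-\nu)^2]=(1-a^2)^2n^2+O(n)$. Conditioning on $\nu$, we find $\E\langle\bm s,A\bm s\rangle=a^2\lambda_kn$ and
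\begin{align*}
\Var\langle\bm s,A\bm s\rangle&=\frac{n^2\lambda_k^2}{(n-1)^2}\Var[\nu]+\E[(n-\nu)^2]\Var[\zeta]\\
&=n\big((4a^2-6a^4)\lambda_k^2+2(1-a^2)^2\big)+O(L_k^2).
\end{align*}
Multiplying by $\sqrt n/2$ and by $n/4$, respectively, proves the lemma.
\end{proof}

We postpone the proofs of the first two lemmas to Subsection \ref{sec:diagrams}.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Lemmas \ref{lm:edges} and \ref{lm:linearize}]
There are $O(n^m)$ tuples of $p$ edges that cover exactly $m$ vertices. By \eqref{eq:count}, multilinearity and Lemma \ref{lm:edges}, the cumulant in \eqref{eq:cum} is $O(n^p\delta^{p-2}\max_tL_{k_t}^2)$, which is the stated bound. Summing \eqref{eq:lin3} in the same way gives \eqref{eq:cov} for $k\ne l$.

By \eqref{eq:lin1} and Lemma \ref{lm:linear},
\[
\E[\phi(A,k)]=\frac12\binom n2+\frac{a^3}4\lambda_kn^{3/2}+O(n^{3/2}L_k\delta^2).
\]
This is \eqref{eq:mean}, because $a^3/4=(2\pi^3)^{-1/2}$.

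It remains to compute the variance. By the symmetry between edges, Lemma \ref{lm:linear} and \eqref{eq:lin1} show that $\E[T_e^k]$ and $\E[F_e^k]$ are $O(L_kn^{-1/2})$. Together with \eqref{eq:second}, this shows that $\Var[F_e^k]$ and $\Var[T_e^k]$ are both $1+O(L_k^2/n)$. We use this for the terms $e=e'$, and \eqref{eq:lin2} for the others:
\begin{align*}
\Var[\phi(A,k)]&=\frac{1-a^2}4\binom n2+\frac{a^2}4\Var[T^k]+O(n^2L_k^2\delta^2)\\
&=\frac{n^2}8\Big(1-2a^4+a^6+(2a^4-3a^6)\lambda_k^2\Big)+O(L_k^2K^2n).
\end{align*}
Substituting $a^2=2/\pi$ turns the main term into $v(\lambda_k)n^2$.
\end{proof}

\subsection{Counting diagrams: proofs of Lemmas \ref{lm:edges} and \ref{lm:linearize}}\label{sec:diagrams}
By permuting the rows of $\Phi$, we may assume that the edges under consideration cover $[m]$. Each assertion of the two lemmas bounds a moment expression at $f=\sgn$, and each bound is at least a fixed negative power of $n$. By Proposition \ref{prop:transfer}, it suffices to prove the assertions for $F[f]$, $T[f]$ and $a(f)$, where $f$ is a fixed odd polynomial. The constants may depend on $f$.

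Write $e_t=\{i_t,j_t\}$. By multilinearity, we are led to $\kappa(\Pi_1,\dots,\Pi_p)$, where
\[
\Pi_t=X_{i_tj_t}^{\,q_t}\,(x_{i_t}^{k_t})^{q_t'}\,(x_{j_t}^{k_t})^{q_t''},\qquad q_t,q_t',q_t''\text{ odd}.
\]
A \emph{diagram} is a connected partition $\cP$ of the entries of these monomials in which every block has even degrees. Its \emph{weight} is $\prod_{B\in\cP}\kappa(B)$. By Propositions \ref{prop:LS} and \ref{prop:entries}, the cumulant is the sum of the weights of $O(1)$ diagrams.

Let $H$ be the multigraph on $[m]$ with edges $e_1,\dots,e_p$, and let $h$ be its number of components. The cycle space of $H$ over $\F_2$ has dimension $\beta=p-m+h$. For a block $B$, let $y_B,z_B,c_B$ be the parameters in Proposition \ref{prop:entries}, and let $h_B$ be the number of components of $H$ that $B$ meets. Call $B$ \emph{closed} if $z_B=0$, and \emph{open} otherwise.

A closed block has $y_B\ge2$, $L_B=1$ and $c_B\ge h_B$. So \eqref{eq:entries} gives
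\[
\kappa(B)=O\big(n^{1-h_B}\delta^{y_B-2}\big)\qquad\text{for closed }B.
\]
Now let $B$ be open, with entries of type $x$ in $h'$ components of $H$. Summing the degrees of $B$ over one of these components shows that it carries an even number of such entries. Hence $z_B\ge2h'$. Each of the other $h_B-h'$ components of $H$ met by $B$ contains a whole component of $B$, so $c_B\ge1+h_B-h'$. Thus $2-c_B-z_B/2\le1-h_B$, and
\begin{equation}\label{eq:open}
\kappa(B)=O\big(n^{1-h_B}\delta^{y_B}(L_B/K)^{\min(y_B,2)}\big)\qquad\text{for open }B.
\end{equation}
A diagram connects all components of $H$, so $\sum_B(h_B-1)\ge h-1$. Its weight is therefore
\begin{equation}\label{eq:weight}
O\Big(n^{1-h}\,\delta^{E}\prod_{B\text{ open}}(L_B/K)^{\min(y_B,2)}\Big),\qquad
E:=\sum_{B\text{ closed}}(y_B-2)+\sum_{B\text{ open}}y_B .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lm:edges}]
We first show that every diagram satisfies
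\begin{equation}\label{eq:E}
E\ge p-2\beta .
\end{equation}
To a closed block $B$, attach the vector in $\F_2^p$ whose $t$-th coordinate is the parity of the number of entries of $\Pi_t$ in $B$. This vector lies in the cycle space of $H$, because $B$ has even degrees. We can therefore choose a family $\mathcal B$ of at most $\beta$ closed blocks whose vectors span the vectors of all closed blocks.

Since $q_t$ is odd, some block contains an odd number of the $X$-entries of $\Pi_t$. If this block is closed, its vector has a nonzero $t$-th coordinate, and so does the vector of some member of $\mathcal B$. Thus every $\Pi_t$ has an $X$-entry in an open block or in a member of $\mathcal B$. It follows that
\begin{equation}\label{eq:cover}
p\le\sum_{B\text{ open}}y_B+\sum_{B\in\mathcal B}y_B\le E+2\beta,
\end{equation}
which proves \eqref{eq:E}.

Suppose that $\beta\ge1$. Since $L_B\le K$ and $\delta^{-2}\le n$, the weight \eqref{eq:weight} is
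\[
O\big(n^{1-h}\delta^{p-2\beta}\big)=O\big(n^{\beta-h}\delta^{p-2}\big)=O\big(n^{p-m}\delta^{p-2}\big).
\]
Suppose instead that $\beta=0$. Then $\mathcal B$ is empty, and \eqref{eq:cover} shows that the open blocks contain at least $p\ge2$ entries of type $X$. With $L=\max_tL_{k_t}$, the product in \eqref{eq:weight} is at most $(L/K)^2$. As $h=m-p$, the weight is
\[
O\big(n^{1-h}\delta^pL^2/K^2\big)=O\big(n^{p-m}\delta^{p-2}L^2\big).
\]
So every diagram satisfies the bound of the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:linearize}]
\emph{Step 1: Principal diagrams.}
Assume that $p=1$, or that $p=2$ and $e_1\ne e_2$. Then $\beta=0$ and $h=m-p$. Each closed block contains an even number of entries of each $\Pi_t$. The open blocks together therefore contain an odd number of the $X$-entries of each $\Pi_t$. It follows that either $E=p$ or $E\ge p+2$.

Call a diagram \emph{principal} if $E=p$. This means that each $\Pi_t$ has exactly one $X$-entry in an open block, and that its other $X$-entries are matched among themselves in closed blocks of size two.

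\emph{Step 2: One eigenvector.}
In the setting of Step 1, let all labels equal $k$. The product in \eqref{eq:weight} is at most $(L_k/K)^p$. So principal diagrams have weight $O(\varrho)$ and the others have weight $O(\varrho\delta^2)$, where
\[
\varrho:=n^{1-h}(L_k/\sqrt n)^p=\begin{cases}n^{-1/2}L_k,&p=1,\\ n^{2-m}L_k^2,&p=2.\end{cases}
\]
Let $\Pi_t'$ be $\Pi_t$ with $q_t$ replaced by $1$. Deleting the closed blocks from a principal diagram leaves a diagram for $(\Pi_t')_{t\le p}$. Each diagram for $(\Pi_t')_{t\le p}$ arises in exactly $\prod_tq_t!!$ ways, since for each $t$ we choose one $X$-entry and match the rest. Every deleted block has cumulant $1+O(1/n)$ by \eqref{eq:second}, and $1/n\le\delta^2$. Hence
\[
\kappa(\Pi_1,\dots,\Pi_p)=\Big(\prod_tq_t!!\Big)\,\kappa(\Pi_1',\dots,\Pi_p')+O(\varrho\delta^2).
\]
For odd $q$ we have $q!!=\int t^{q+1}d\mu_1$. Summing over the monomials of $f$ gives
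\[
\kappa\big(F_{e_1}^k[f],\dots,F_{e_p}^k[f]\big)=a(f)^p\,\kappa\big(T_{e_1}^k[f],\dots,T_{e_p}^k[f]\big)+O(\varrho\delta^2).
\]
This proves \eqref{eq:lin1} and \eqref{eq:lin2}.

\emph{Step 3: Two eigenvectors.}
Let $(e_1,k_1)=(e,k)$ and $(e_2,k_2)=(e',l)$ with $k\ne l$. We now allow $e=e'$.

Suppose first that some block $B$ contains both labels. Its degrees at $*_k$ and $*_l$ are even, so $z_B\ge4$. Also $c_B\ge h_B$. Indeed, if $h_B=2$, then $e$ and $e'$ are disjoint, and no entry joins $e\cup\{*_k\}$ to $e'\cup\{*_l\}$. Thus $2-c_B-z_B/2\le-h_B$, which improves \eqref{eq:open} by a factor $1/n$. The bound $O(n^{2-m}\max(L_k,L_l)^2)$ from the proof of Lemma \ref{lm:edges} improves by the same factor. The weight is then $O(n^{2-m}\delta^2)$, as required.

Suppose now that no block contains both labels. Choose a vertex $i\in e$, with $i\notin e'$ if $e\ne e'$. Some block $B_1$ contains an odd number of copies of $x_i^k$. It has even degree at $i$ and no label $l$, so it contains an $X$-entry on the edge $e$. In the same way, some block $B_2$ with label $l$ contains an $X$-entry on $e'$. These blocks are distinct, with $L_{B_1}=L_k$ and $L_{B_2}=L_l$. So $E\ge2$, and by \eqref{eq:weight} the weight is
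\[
O\big(n^{1-h}\delta^EL_kL_l/K^2\big)=O\big(n^{-h}L_kL_l\,\delta^{E-2}\big).
\]
If $e=e'$, then $h=1$ and $m=2$, and this is $O(L_kL_l\delta^2)$.

If $e\ne e'$, then $h=m-2$, and we claim that the diagram is not principal. If it were, the only $X$-entries in open blocks would be the two just found in $B_1$ and $B_2$. Every block would then consist of entries of a single monomial, and the diagram would not be connected. Hence $E\ge4$ by Step 1, and the weight is $O(n^{2-m}L_kL_l\delta^2)$. This proves \eqref{eq:lin3}.
\end{proof}

\end{document}
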